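\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\inner}[2]{\langle #1 | #2 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\qedsymbol}{$QED$}

\begin{document}
\begin{center}
{\LARGE\bf A robust stronger no-cloning theorem\\[2mm] and its threshold\\ }
\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
By the stronger no-cloning theorem, supplementary information that lets us
clone pairwise non-orthogonal pure states exactly can also produce the clone
without the original. Does this survive a small error $\eps$ in the cloning,
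uniformly in the dimension and the number of states? We show that there is a
sharp threshold at overlap $1/2$. If all overlaps have modulus at least
$c>1/2$, the supplementary information alone yields the clone with error
$O(\sqrt{\eps/(2c-1)})$, and this is optimal jointly in $\eps$ and $2c-1$.
At $c=1/2$ the conclusion fails: supplementary information that is useless by
itself can allow cloning to any desired accuracy. The no-deleting principle has
the same threshold.
\end{abstract}

\section{Introduction}
One copy of a state from a non-orthogonal set $\{\ket{\psi_i}\}$ cannot be
turned into two \cite{WZ}. Jozsa \cite{J} strengthened this by allowing the
cloner a supplementary state $\rho_i$. He proved that if no two of the
$\ket{\psi_i}$ are orthogonal, then
$\ket{\psi_i}\otimes\rho_i\rightarrow\ket{\psi_i}\ket{\psi_i}$ is possible only
when $\rho_i\rightarrow\ket{\psi_i}$ is, so the original contributes nothing to
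its clone. Since no real operation is exact, we would like to know whether the
original also contributes almost nothing to an almost perfect clone. Jozsa's
proof cancels a factor $\inner{\psi_i}{\psi_j}$ from an equation, which
suggests that any fixed lower bound $|\inner{\psi_i}{\psi_j}|\ge c>0$ should
make the theorem stable. We show that it does so if and only if $c>1/2$, and we
determine, up to a constant factor, how the stability is lost as $c$ decreases
to $1/2$.

Earlier extensions of the theorem treat probabilistic cloning \cite{ASKI} and
sets with orthogonal pairs \cite{AKKI}. Exact results on the uselessness of
pure catalysts are known for covariant operations \cite{MS,DHF,LWW}. Closest to
our question are Rastegin's bounds on the accuracy of cloning with a partly
informed ancilla \cite{R}. These limit the cloner by comparing the states in
pairs, whereas we need a single operation that takes every $\rho_i$ close to
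its $\ket{\psi_i}$. We know of no earlier dimension-independent result of this
kind.

The number $1/2$ is familiar in harmonic analysis. Nikolski \cite{N} asked
when the Wiener norm of $1/f$ can be bounded, given that $f$ has norm at most
one and $|f|\ge c$. He obtained a bound for $c>1/\sqrt2$ and showed that there
is none for $c\le1/2$. Following \cite{OW}, Ohrysko \cite{O} recently closed
the gap for abelian groups by a non-effective argument. Our problem leads to
the analogous question for Gram matrices with no group structure, and for these
we obtain the optimal order of growth, $1/(2c-1)$.

We will also locate the threshold for the no-deleting principle of Pati and
Braunstein \cite{PB}.

\section{No cloning}
All sets of states are finite and all spaces are finite dimensional. Operations
are completely positive and trace preserving. We use the fidelity
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ and the distance $\sqrt{1-F}$.
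The latter is a metric that no operation can increase \cite{T}, and between
pure states it is at most the distance between the vectors. A transformation
$\rho_i\rightarrow\tau_i$ is \emph{possible with error $\eps$} if one operation
takes each $\rho_i$ to within distance $\eps$ of $\tau_i$. The \emph{least
overlap} of a set $\{\ket{\psi_i}\}$ is $\min_{i,j}|\inner{\psi_i}{\psi_j}|$.

\begin{theorem}\label{main}
Every set $\{\ket{\psi_i}\}$ with no orthogonal pair has a finite constant $K$
with the following property. For any states $\rho_i$ and $\tau_i$, pure or
mixed, if
\[ \ket{\psi_i}\otimes\rho_i\longrightarrow\ket{\psi_i}\otimes\tau_i \]
is possible with error $\eps$, then $\rho_i\rightarrow\tau_i$ is possible with
error $\sqrt{2K\eps}$. If the least overlap is at least $c>1/2$ then
\begin{equation}\label{Kbound} K\le \frac{C}{2c-1}, \end{equation}
where $C$ is a universal constant.
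\end{theorem}

Cloning is the case $\tau_i=\proj{\psi_i}$, and setting $\eps=0$ then gives the
theorem of \cite{J}. Even for cloning, neither the threshold nor the form of
the bound can be improved.

\begin{theorem}\label{sharp}
(a) For every $\eps>0$ there are a set $\{\ket{\psi_i}\}$ with least overlap
greater than $1/2$ and pure states $\rho_i$ such that
$\ket{\psi_i}\otimes\rho_i\rightarrow\ket{\psi_i}\ket{\psi_i}$ is possible with
error $\eps$, while the best worst-case fidelity for
$\rho_i\rightarrow\ket{\psi_i}$ is at most $1/2+\eps$. This fidelity is attained
by discarding $\rho_i$ and preparing a fixed state.

(b) For every $1/2<c\le3/4$ and $\eps>0$ there are a set $\{\ket{\psi_i}\}$
with least overlap at least $c$ and pure states $\rho_i$ such that
$\ket{\psi_i}\otimes\rho_i\rightarrow\ket{\psi_i}\ket{\psi_i}$ is possible with
error $\eps$, while $\rho_i\rightarrow\ket{\psi_i}$ requires error at least
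\[ \frac1{16}\min\Big\{1,\sqrt{\frac{\eps}{2c-1}}\Big\}. \]
\end{theorem}

\noindent{\bf Remark}. Our value of $C$ is explicit but extremely large. In two
cases we get small constants: $K\le1/(2c-1)$ for real states with $c>1/2$, and
$K\le1/(2c^2-1)$ for any states with $c>1/\sqrt2$.
\medskip

The constant $K$ measures the cost of cancelling the overlaps. The
factorization norm of a matrix $M$ (see e.g.\ \cite{LMRSS}) is
\[ \gamma(M)=\min\big\{\max_i\|u_i\|\,\max_j\|v_j\|\ :\
M_{ij}=\inner{u_i}{v_j}\ \mbox{for all $i,j$}\big\}. \]
Write $1/M$ for the \emph{entrywise} reciprocal of $M$. With
$G_{ij}=\inner{\psi_i}{\psi_j}$ we define
\[ K=\gamma(1/G). \]
The main work lies in the following lemma, which is proved in
section \ref{div}.

\begin{lemma}\label{inverse}
If $|G_{ij}|\ge c>1/2$ for all $i$ and $j$ then $\gamma(1/G)\le C/(2c-1)$.
\end{lemma}

The rest of the proof adapts to mixed states the known relation between
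$\gamma$ and the approximate conversion of sets of pure states \cite{LMRSS,LR}.

\begin{proof}[{\bf Proof of theorem \ref{main}}]
Let $\rho_i$ live on $\sf A$ and $\tau_i$ on $\sf B$. Take purifications
$\ket{\alpha_i}$ of $\rho_i$ on $\sf RA$, with $\dim{\sf R}\ge\dim{\sf B}$, and
dilate the given operation to an isometry $W$ with environment $\sf E$. By
Uhlmann's theorem there are purifications $\ket{\beta_i}$ of $\tau_i$ on
$\sf RBE$ with
\[ \bra{\psi_i}\bra{\beta_i}\,W\,\ket{\psi_i}\ket{\alpha_i}\ge\sqrt{1-\eps^2}. \]
Fix a probability distribution $\mu$ on the labels and introduce a label
register $\sf X$. Let $\sigma$ and $\sigma'$ be the reduced states on $\sf XR$ of
\[ \sum_i\sqrt{\mu_i}\,\ket{i}\ket{\alpha_i}\qquad\mbox{and}\qquad
\sum_i\sqrt{\mu_i}\,\ket{i}\ket{\beta_i}. \]
The unit vectors $\sum_i\sqrt{\mu_i}\ket{i}W\ket{\psi_i}\ket{\alpha_i}$ and
$\sum_i\sqrt{\mu_i}\ket{i}\ket{\psi_i}\ket{\beta_i}$ have inner product at least
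$\sqrt{1-\eps^2}$. Their reduced states on $\sf XR$ are ${\cal D}(\sigma)$ and
${\cal D}(\sigma')$, where $\cal D$ multiplies the $(i,j)$ block by $G_{ji}$.
Hence $\|{\cal D}(\sigma-\sigma')\|_1\le2\eps$.

Take an optimal factorization $1/G_{ji}=\inner{u_j}{v_i}$ and set
$W_1\ket{i}=\ket{i}\ket{v_i}$ and $W_2\ket{j}=\ket{j}\ket{u_j}$. Then
${\cal D}^{-1}(Y)$ is the partial trace of $W_1YW_2^\dagger$ over the new
register, so ${\cal D}^{-1}$ increases trace norms by a factor at most
$\|W_1\|\|W_2\|=K$. The Fuchs--van de Graaf inequality \cite{T} now gives
\[ \sqrt{F(\sigma,\sigma')}\ge1-\half\|\sigma-\sigma'\|_1\ge1-K\eps. \]
By Uhlmann's theorem again, some contraction $Q:{\sf A}\rightarrow{\sf BE}$ has
\[ \sum_i\mu_i\re\bra{\beta_i}Q\ket{\alpha_i}\ge1-K\eps. \]
The left side is bilinear in $\mu$ and $Q$, and both range over compact convex
sets. By the minimax theorem a single contraction $Q$ has
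$\re\bra{\beta_i}Q\ket{\alpha_i}\ge1-K\eps$ for every $i$.

We may assume $K\eps\le1$. An operation with $Q$ among its Kraus operators
takes $\ket{\alpha_i}$ to a state whose fidelity with $\ket{\beta_i}$ is at
least $(1-K\eps)^2\ge1-2K\eps$. Tracing out $\sf RE$ gives
$\rho_i\rightarrow\tau_i$ with error $\sqrt{2K\eps}$. Finally,
eq.\ (\ref{Kbound}) is lemma \ref{inverse}.
\end{proof}

For \emph{classical} supplementary information there is no threshold. Suppose
that $\rho_i=\sum_mp_i(m)\proj{m}$ and that the least overlap is any $c>0$. Let
$\eps_{im}$ be the error of the cloner on input $\ket{\psi_i}\ket{m}$. The
target is pure, so $\sum_mp_i(m)\eps_{im}^2\le\eps^2$. For each $m$ let
$j=j(m)$ minimise $\eps_{jm}$. With $x=|G_{ij}|$, monotonicity and the triangle
inequality give $\sqrt{1-x^4}\le\sqrt{1-x^2}+2\eps_{im}$, a two-state bound of
the type used in \cite{R}. Since $\sqrt{1+x^2}-1\ge2c^2/5$ we get
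$\sqrt{1-x^2}\le5\eps_{im}/c^2$. So reading $m$ and preparing
$\ket{\psi_{j(m)}}$ has error at most $5\eps/c^2$.

\section{Dividing by overlaps}\label{div}
In this section we prove lemma \ref{inverse}, and its hypothesis is assumed
throughout. Let $X$ be the set of labels and $J$ the all-ones matrix. For
$U,V\subseteq X$ let $K(U,V)$ be the norm $\gamma$ of the restriction of $1/G$
to the rectangle $U\times V$. It is symmetric in $U$ and $V$, monotone under
inclusion, and independent of the phases of the vectors $\psi_i$. We use three
further properties.
\begin{itemize}
\item[(i)] $K(U,V)$ is subadditive over partitions into rectangles, because
$\gamma$ is a norm.
\item[(ii)] If $U$ is covered by $m$ sets $U_l$ with $K(U_l,V)\le k$, then
$K(U,V)\le k\sqrt m$. To see this, make the $U_l$ disjoint, factorize the
pieces in orthogonal spaces with row vectors of norm at most one, and add the
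column vectors.
\item[(iii)] If $M=zJ+M'$ with $\gamma(M')<|z|$, then
$\gamma(1/M)\le1/(|z|-\gamma(M'))$. This follows from the geometric series,
since tensoring factorizations shows that $\gamma$ is submultiplicative for
entrywise products.
\end{itemize}
Call $U$ a \emph{$t$-cap} if there is a unit vector $u$, its centre, with
$|\inner{u}{\psi_i}|^2\ge t$ for all $i\in U$. The next lemma is the matrix form
of Nikolski's dominant coefficient estimate \cite[lemma 1.4.3]{N}.

\begin{lemma}\label{cap}
If $U$ is a $t$-cap with $t>1/2$ then $K(U,U)\le1/(2t-1)$.
\end{lemma}
\begin{proof}
Write $\psi_i=a_i(u+r_i)$ with $r_i\perp u$. Then $|a_i|^2\ge t$,
$\|r_i\|^2\le1/t-1$ and $G_{ij}=\bar a_ia_j(1+\inner{r_i}{r_j})$. By (iii),
$K(U,U)\le t^{-1}/(2-t^{-1})$.
\end{proof}

For nonempty $U$ let $e(U)$ be the point of least norm in the convex hull of
$\{\psi_i:i\in U\}$. With $e=e(U)$, every $v$ in this hull satisfies
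\begin{equation}\label{hull}
\re\inner{e}{v}\ge\|e\|^2,\qquad\mbox{and so}\qquad
\|v-e\|^2\le\|v\|^2-\|e\|^2.
\end{equation}
In particular, if $e\ne0$ then $U$ is an $\|e\|^2$-cap with centre $e/\|e\|$.

This already gives the two bounds in the remark. First, $X$ is a $c^2$-cap
with centre $\psi_1$. Second, for real states choose signs so that all
$G_{1j}\ge c$. An entry $G_{ij}\le-c$ would give
$\|\psi_1-\psi_i-\psi_j\|^2\le3-6c<0$. So all entries are at least $c$, whence
$\|e(X)\|^2\ge c$ and $X$ is a $c$-cap.

Complex states need not lie in any $t$-cap with $t>1/2$, as the four
tetrahedral states of a qubit show. We therefore begin by cutting $X\times X$
into boundedly many pieces, using an energy increment argument of the kind
familiar from regularity lemmas. Fix
\[ \kappa=10^{-5},\qquad\theta=\kappa^2/100,\qquad L=13^{4/\theta^2}/\theta. \]

\begin{lemma}\label{partition}
(a) $X\times X$ can be partitioned into at most $L$ rectangles $U\times V$, for
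each of which either $K(U,V)\le L$ or $U\cup V$ is a $(\half-\kappa)$-cap.

(b) If $U$ is a $(\half+\kappa)$-cap then $K(U,X)\le L$.
\end{lemma}
\begin{proof}
Suppose that $\|b\|\le1$. Any set of labels $i\in U$ with
$|\inner{b}{\psi_i-e(U)}|>\theta$ can be split into four parts, on each of
which $\re(\omega\inner{b}{\psi_i-e(U)})\ge\theta/\sqrt2$ for a fixed
$\omega\in\{\pm1,\pm\ii\}$. This inequality passes to convex hulls, so a
nonempty part $U'$ has $\|e(U')-e(U)\|\ge\theta/\sqrt2$. By eq.\ (\ref{hull}),
\begin{equation}\label{incr} \|e(U')\|^2\ge\|e(U)\|^2+\theta^2/2. \end{equation}

Given a rectangle $U\times V$, put $e=e(U)$ and $f=e(V)$, and call
$\|e\|^2+\|f\|^2$ its energy. Let
\[ U^*=\{i\in U:|\inner{f}{\psi_i-e}|\le\theta\}. \]
Split $(U\setminus U^*)\times V$ into at most four rectangles as above. If
$U^*$ is nonempty, pick $k\in U^*$, let
\[ V^*=\{j\in V:|\inner{e}{\psi_j-f}|\le\theta\ \mbox{and}\
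|\inner{\psi_k}{\psi_j-f}|\le\theta\}, \]
and split $U^*\times(V\setminus V^*)$ into at most eight rectangles in the same
way. Declare $U^*\times V^*$ \emph{final} if it is nonempty, and repeat the
procedure on the other nonempty pieces. Passing to a subset never decreases
$\|e(\cdot)\|$, so by eq.\ (\ref{incr}) each of these at most twelve pieces has
gained energy at least $\theta^2/2$. Energies lie in $[0,2]$. Hence any initial
rectangle ends up partitioned into at most $13^{4/\theta^2}$ final ones.

Consider a final rectangle $U^*\times V^*$, with the $e,f,k$ that defined it.
Put
\[ z=|\inner{e}{f}|,\qquad x=\|e\|\|f\|,\qquad
h=\sqrt{(1-\|e\|^2)(1-\|f\|^2)}. \]
For $j\in V^*$ we have
$G_{kj}-\inner{e}{f}=\inner{\psi_k}{\psi_j-f}+\inner{\psi_k-e}{f}$, so
\begin{equation}\label{z} x\ge z\ge c-2\theta. \end{equation}
On $U^*\times V^*$ we expand
\[ G_{ij}=\inner{e}{f}+\inner{\psi_i-e}{f}+\inner{e}{\psi_j-f}
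+\inner{\psi_i-e}{\psi_j-f}. \]
The last three terms have norms $\gamma$ at most $\theta$, $\theta$ and $h$,
the last by eq.\ (\ref{hull}). So if $z-h\ge3\theta$, (iii) gives
$K(U^*,V^*)\le1/\theta$.

Suppose instead that $z-h<3\theta$, so that $h>\half-5\theta$. The identity
\[ h^2=(1-x)^2-(\|e\|-\|f\|)^2 \]
and eq.\ (\ref{z}) give $\half-2\theta\le x\le\half+5\theta$ and
$(\|e\|-\|f\|)^2\le7\theta$. Therefore
\begin{equation}\label{crit}
\big|\|e\|^2-\half\big|\le4\sqrt\theta,\qquad
\big|\|f\|^2-\half\big|\le4\sqrt\theta.
\end{equation}
Also $z/x\ge1-14\theta$, so the projectors onto $e$ and $f$ differ in operator
norm by $\sqrt{1-z^2/x^2}\le6\sqrt\theta$. Now $U^*$ is an $\|e\|^2$-cap with
centre $e/\|e\|$, and $V^*$ is an $\|f\|^2$-cap with centre $f/\|f\|$. So
$U^*\cup V^*$ is a $(\half-10\sqrt\theta)$-cap. Since $10\sqrt\theta=\kappa$,
starting from $X\times X$ proves (a).

For (b), choose phases so that $\inner{u}{\psi_i}\ge\sqrt{1/2+\kappa}$ on $U$,
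where $u$ is the centre, and start from $U\times X$. Every $e$ that arises has
$\|e\|^2\ge\half+\kappa$, which excludes eq.\ (\ref{crit}). Thus every final
rectangle has $K(U^*,V^*)\le1/\theta$, and (i) applies.
\end{proof}

It remains to treat a $(\half-\kappa)$-cap. We will show that, once a few
$(\half+\kappa)$-caps are removed, lemma \ref{cap} applies to the rest. This
depends on an eigenvalue bound.

\begin{lemma}\label{eigen}
Let $H$ be the Gram matrix of $m$ unit vectors, with $|H_{ij}|\ge c$ and
$|H_{ij}-\half|\le\frac1{50}$ for $i\ne j$. Then its largest eigenvalue
$\lambda$ is at least $cm$, and it exceeds all the others by at least $0.45m$.
\end{lemma}
\begin{proof}
Write $H=\half I+\half J+E$. The absolute row sums of $E$ are at most $0.02m$.
So $\lambda\ge\half+0.48m$ and the other eigenvalues are at most
$\half+0.02m$, which gives the gap.

Scale a top eigenvector $v$ so that $\max|v_i|=1$ and
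$s=\half\sum_jv_j\ge0$. Then $|(\lambda-\half)v_i-s|\le0.02m$ for all $i$.
A coordinate with $|v_i|=1$ shows that $s\ge0.46m$. Hence every $v_i$ is
nonzero, with $|\arg v_i|\le\arcsin\frac1{23}$. Also
$|\arg H_{ij}|\le\arcsin\frac1{25}$. Now change the phases of the $m$ vectors to
make $v$ positive. The new Gram matrix, still called $H$, has the same
eigenvalues and the same moduli of entries, and $|\arg H_{ij}|\le0.13$. Thus
\begin{equation}\label{phase}
|H_{ij}|-\re H_{ij}=|\im H_{ij}|\tan(\half|\arg H_{ij}|)
\le\tfrac1{10}|\im H_{ij}|.
\end{equation}

Normalise $v$ and write $H=\lambda vv^T+Z$, where $0\le Z\le\lambda I$ and
$Zv=0$. Let $Z_1$ and $Z_2$ be the entrywise real and imaginary parts of $Z$,
and let $\nu=\|Z_1\|_2$ be the Frobenius norm of $Z_1$. Both $Z$ and $\bar Z$ are
positive semidefinite, so $\|Z_1\|_2^2-\|Z_2\|_2^2=\tr Z\bar Z\ge0$. Hence
$\|\im H\|_2=\|Z_2\|_2\le\nu$. Since $Z_1v=0$ and $0\le Z_1\le\lambda I$, the
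matrix $\lambda vv^T$ is a leading spectral term of $\re H$. By the
Eckart--Young theorem no rank one matrix is closer to $\re H$ in Frobenius
norm. Put $D_{ij}=|H_{ij}|-c\ge0$. Using eq.\ (\ref{phase}),
\begin{equation}\label{EY}
\nu\le\|\re H-cJ\|_2\le\|D\|_2+\nu/10.
\end{equation}

Suppose that $\lambda<cm$. As $|H_{ij}|+c\ge1$,
\[ m(1-c^2)+\sum_{i\ne j}D_{ij}\le\sum_{i,j}(|H_{ij}|^2-c^2)
=\lambda^2+\|Z\|_2^2-c^2m^2<2\nu^2. \]
We have $(1-c)^2\le(1-c^2)/3$, and $D_{ij}\le\frac1{50}$ for $i\ne j$. So
$\|D\|_2^2$ is at most one third of the left side, and $\|D\|_2^2<2\nu^2/3$.
But eq.\ (\ref{EY}) says that $\|D\|_2^2\ge0.81\nu^2$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of lemma \ref{inverse}}]
We show that every $(\half-\kappa)$-cap $Y$ has $K(Y,Y)\le180L/(2c-1)$. By
lemma \ref{partition}(a) and (i), this proves the lemma with $C=180L^2$.

Let $u$ be the centre of $Y$. Choose phases so that $\psi_i=a_iu+r_i$ on $Y$,
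with $r_i\perp u$ and $a_i\ge\sqrt{1/2-\kappa}$. Define
\[ B=\{i\in Y:a_i^2\ge\half+\kappa\},\qquad
B_i=\{j\in Y:|\inner{r_i}{r_j}|\ge\tfrac1{100}\}\quad(i\in Y\setminus B). \]
Then $B$ is a $(\half+\kappa)$-cap and $i\in B_i$. Each $B_i$ is covered by four
$(\half+\kappa)$-caps. Indeed, put $b=1/(100\sqrt2)$ and
\[ y_\omega=\sqrt{1/2-\kappa}\;u+b\,\omega\,r_i/\|r_i\|,
\qquad\omega\in\{\pm1,\pm\ii\}. \]
Every $j\in B_i$ has, for some $\omega$,
$\re\inner{y_\omega}{\psi_j}\ge\|y_\omega\|^2=\half+4\kappa$.

Put $t=(2c+1)/4$. If $Y=B$ we are done by lemma \ref{partition}(b). Otherwise
pick $i_1\in Y\setminus B$ and continue as follows. Given $i_1,\dots,i_n$, let
$\lambda_n$ and $u_n$ be the top eigenvalue and a corresponding unit
eigenvector of $\Sigma_n=\sum_{l\le n}\proj{\psi_{i_l}}$, and let
\[ Y_n=Y\setminus(B\cup B_{i_1}\cup\dots\cup B_{i_n}). \]
If some $j\in Y_n$ has $|\inner{u_n}{\psi_j}|^2<t$, set $i_{n+1}=j$. If not,
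stop. The process stops at some $n=m$, and $Y_m$ is then a $t$-cap.

Any two chosen labels have $|G_{ij}-\half|\le\kappa+\frac1{100}\le\frac1{50}$.
The nonzero eigenvalues of $\Sigma_n$ are those of the Gram matrix of the chosen
vectors. So by lemma \ref{eigen}, $\lambda_n\ge cn$ and $\Sigma_n$ has a gap of
at least $0.45n$ below $\lambda_n$. Consider a unit vector whose component
orthogonal to $u_n$ has norm $y$. In this vector the expectation of
$\Sigma_{n+1}$ is at most
\[ \lambda_n-0.45ny^2+(\sqrt t+y)^2\le\lambda_n+t+3y-0.45ny^2
\le\lambda_n+t+5/n. \]
Since $\lambda_1=1$ and $\sum_{n<m}1/n\le2\sqrt m$, we obtain
$cm\le\lambda_m\le tm+11\sqrt m$. Thus $\sqrt m\le44/(2c-1)$.

The set $Y\setminus Y_m$ is covered by $4m+1$ sets that are
$(\half+\kappa)$-caps. By (i), (ii) and lemmas \ref{cap} and \ref{partition}(b),
\begin{align*}
K(Y,Y)&\le K(Y_m,Y_m)+2K(Y\setminus Y_m,X)\\
&\le\frac2{2c-1}+2L\sqrt{4m+1}\le\frac{180L}{2c-1}.\qedhere
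\end{align*}
\end{proof}

\section{Cloning at the threshold}\label{examples}
The states $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$ are orthogonal and can be cloned.
If we attach nearly orthogonal ``tags'' to their $\ket1$ components, all
overlaps move close to $1/2$. Our supplementary state will be a reservoir that
can absorb and emit the tag, so that the cloner can undo this disguise. We must
also make sure that the reservoir does not reveal the sign. This is the purpose
of the next lemma.

\begin{lemma}\label{tags}
Given positive integers $n,D$ and $0<\zeta<1$, there are disjoint finite
nonempty sets $\Omega_1,\dots,\Omega_n$ of unit vectors in some $\mathbb{R}^d$
with the following properties. Distinct vectors $w,w'$ in their union have
$|\inner{w}{w'}|\le\zeta$, and all real polynomials $F_1,\dots,F_n$ of degree at
most $D$ satisfy
\[ \min_k\min_{w\in\Omega_k}F_k(w)\le\max_{\|w\|=1}\frac1n\sum_kF_k(w). \]
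\end{lemma}
\begin{proof}
By Hoeffding's inequality, two random vectors with entries $\pm1/\sqrt d$ have
$|\inner{w}{w'}|>\zeta$ with probability at most $2e^{-\zeta^2d/2}$. So there
are $\lfloor e^{\zeta^2d/4}\rfloor$ unit vectors with the first property. Map
each to the list of its monomials of degree at most $D$, a point of
$\mathbb{R}^M$ with $M\le(d+1)^D$. Tverberg's theorem \cite{Tv} states that any
$(M+1)(n-1)+1$ or more points of $\mathbb{R}^M$ can be partitioned into $n$ sets
whose convex hulls have a common point. It applies for large $d$, and gives sets
$\Omega_k$ with probability distributions $\mu_k$ whose moments agree up to
degree $D$. The minimum in question is at most
$\frac1n\sum_k\mathbb{E}_{\mu_k}F_k=\mathbb{E}_{\mu_1}\frac1n\sum_kF_k$.
\end{proof}

The reservoir is the one used in coherent state exchange \cite{LTW} and
catalytic coherence \cite{A}, which are relatives of embezzlement \cite{DH}.
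Let ${\cal H}=\CC\ket0\oplus{\cal H}_1$ and
${\cal H}'={\cal H}\oplus({\cal H}_1\otimes\CC^d)$. For a unit vector $w$, the
tagging isometry $T_w:{\cal H}\rightarrow{\cal H}'$ fixes $\ket0$ and takes
$\ket\phi\in{\cal H}_1$ to $\ket\phi\ket w$. For an integer $N\ge2/\zeta^2$ put
\[ \ket{R_w}=\frac1{\sqrt N}\sum_{l=1}^N\ket{w}^{\otimes l}\ \in\
{\cal F}=\bigoplus_{l=0}^N(\CC^d)^{\otimes l}. \]
Consider the map that fixes $\ket0\otimes{\cal F}$ and that, on
${\cal H}_1\otimes(\CC^d)^{\otimes l}$ with $l\ge1$, moves the first factor
$\CC^d$ from the reservoir to the system. It is an isometry, so it extends to a
unitary $S$ on ${\cal H}'\otimes{\cal F}$ that does not depend on $w$. Lowering
every $l$ by one changes $\ket{R_w}$ by a vector of norm $\sqrt{2/N}$. Hence for
every unit vector $\ket\phi\in{\cal H}$,
\begin{equation}\label{shift}
\big\|S\ket\phi\ket{R_w}-(T_w\ket\phi)\ket{R_w}\big\|\le\zeta.
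\end{equation}

\begin{lemma}\label{lift}
Let $\ket{\phi_1},\dots,\ket{\phi_n}$ be states with
$\inner{0}{\phi_k}=\sqrt p$. Suppose that
$\ket{\phi_k}\ket{\alpha_k}\rightarrow\ket{\phi_k}\ket{\phi_k}$ is possible with
error $\eps_0$, and that no operation performs
$\ket{\alpha_k}\rightarrow\ket{\phi_k}$ with fidelity above $F_0$ on average
over $k$. Then for every $0<\zeta<1$ there are a set $\{\ket{\psi_i}\}$ and pure
states $\rho_i$ such that
\begin{itemize}
\item $\inner{0}{\psi_i}=\sqrt p$, and the least overlap is at least $p-\zeta$;
\item $\ket{\psi_i}\otimes\rho_i\rightarrow\ket{\psi_i}\ket{\psi_i}$ is
possible with error $\eps_0+3\zeta$;
\item every operation for $\rho_i\rightarrow\ket{\psi_i}$ has worst-case
fidelity at most $F_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $N\ge2/\zeta^2$ and apply lemma \ref{tags} with $D=2N+2$. The labels are
the pairs $(k,w)$ with $w\in\Omega_k$. The state to be cloned is
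$T_w\ket{\phi_k}$ and the supplementary state is $\ket{\alpha_k}\ket{R_w}$.
Distinct labels have distinct tags, so their inner product is within $\zeta$
of $p$.

To clone, apply $S^{-1}$ to the original and the reservoir. Then run the given
cloner, extended in any way to inputs from ${\cal H}'$. Finally apply $S$ to
each output in turn, together with the reservoir. By eq.\ (\ref{shift}) and the
triangle inequality the error is at most $\eps_0+3\zeta$.

Now let $\Lambda$ be any operation on the supplementary system. For every $k$
and every real unit vector $w$, whether or not $w\in\Omega_k$, put
\[ F_k(w)=\bra{\phi_k}T_w^\dagger\,
\Lambda\big(\proj{\alpha_k}\otimes\proj{R_w}\big)\,T_w\ket{\phi_k}. \]
This is a real polynomial in $w$ of degree at most $D$. For fixed $w$ we can
append $\ket{R_w}$ to $\ket{\alpha_k}$, apply $\Lambda$, and then apply an
operation that inverts $T_w$ on its range. The result has fidelity at least
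$F_k(w)$ with $\ket{\phi_k}$. So $\frac1n\sum_kF_k(w)\le F_0$ for every $w$, and
lemma \ref{tags} gives a label with $F_k(w)\le F_0$.
\end{proof}

\begin{proof}[{\bf Proof of theorem \ref{sharp}}]
(a) Take $\ket{\phi_\pm}=\sqrt p\ket0\pm\sqrt{1-p}\ket1$ with $p>1/2$, and take
$\ket{\alpha_+}=\ket{\alpha_-}$. We may take $F_0=p$, the largest eigenvalue of
the average of the $\proj{\phi_\pm}$. Copying in the basis $\ket\pm$ has an
error $\eps_0$ that tends to zero as $p\rightarrow1/2$. Choose $p\le1/2+\eps$
with $\eps_0<\eps$, and apply lemma \ref{lift} with $\zeta<p-1/2$ and
$3\zeta\le\eps-\eps_0$. The fixed output $\ket0$ attains fidelity $p$.

(b) For a probability vector $x$ on $\mathbb{Z}_4$ and $k\in\mathbb{Z}_4$, write
$\ket{x;k}=\sum_j\sqrt{x_j}\,\ii^{jk}\ket j$. Let $*$ denote convolution. The
sets $\{\ket{x;k}\ket{y;k}\}$ and $\{\ket{x*y;k}\}$ have the same Gram matrix,
so they are unitarily equivalent \cite[lemma 1]{J}. Also
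\begin{equation}\label{hell}
\big\|\ket{x;k}-\ket{y;k}\big\|^2=\sum_j(\sqrt{x_j}-\sqrt{y_j})^2
\le\sum_j(x_j-y_j)^2/y_j.
\end{equation}
Let $s=\frac1{16}\min\{1,\eps/(2c-1)\}$, let $c<p\le13/16$, and let $q=1-p-s$,
so that $1/8\le q\le p$. Put
\[ g=(p,q,0,s),\qquad h=(\half,\half,0,0),\qquad\chi=(1,-1,1,-1), \]
\[ a=g*h+\tfrac s2\chi=\half(p+2s,\ p+q-s,\ q+s,\ 0). \]
We take $\ket{\phi_k}=\ket{g;k}$ and $\ket{\alpha_k}=\ket{a;k}$.

Since $g*\chi=(2p-1)\chi$ we have $g*a-g*g*h=\frac s2(2p-1)\chi$. Every entry
of $g*g*h$ is at least $q^2/2$, and $\ket{g*g*h;k}$ can be converted exactly into
$\ket{\phi_k}\ket{\phi_k}\ket{h;k}$. By eq.\ (\ref{hell}), cloning is possible
with error
\[ \eps_0\le\sqrt2\,s(2p-1)/q\le12s(2p-1). \]
This is less than $\eps$ if $p$ is close enough to $c$.

Next suppose that an operation performs $\ket{\alpha_k}\rightarrow\ket{\phi_k}$
with average fidelity $1-\delta^2$. Dilate it to an isometry $W$ and project the
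output onto $\ket{\phi_k}$, to get
\[ W\ket{\alpha_k}=\ket{\phi_k}\ket{C_k}+\ket{E_k},\qquad\|C_k\|\le1,\qquad
\tfrac14\sum_k\|E_k\|^2=\delta^2. \]
Apply $\frac14\sum_k\ii^{-jk}$ to both sides, marking these Fourier coefficients
with a hat:
\[ \sqrt{a_j}\,W\ket j=\sum_l\sqrt{g_l}\,\ket l\ket{\hat C_{j-l}}+\ket{\hat E_j}. \]
Here $\|\hat E_j\|\le\delta$. With $y_j=\|\hat C_j\|^2\le1$, taking norms gives
\[ \Big|\sqrt{a_j}-\sqrt{(g*y)_j}\Big|\le\delta. \]
For $j=3$ this says that $py_3+qy_2+sy_0\le\delta^2$, so $y_0+y_3\le\delta^2/s$.
For $j=0$ it then says that
\[ \half\le\sqrt{a_0}\le\delta+\sqrt{py_0+qy_3+sy_1}
\le\delta+\sqrt{\delta^2/s+s}. \]
If $\delta^2\le s/16$, the right side is at most $1/16+1/\sqrt8<1/2$, which is
impossible. So we may take $F_0=1-s/16$. Lemma \ref{lift}, with $\zeta\le p-c$
and $3\zeta\le\eps-\eps_0$, gives a set for which
$\rho_i\rightarrow\ket{\psi_i}$ requires error at least $\sqrt s/4$, as claimed.
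\end{proof}

\section{No deleting}
Suppose that an operation performs
$\ket{\psi_i}\ket{\psi_i}\rightarrow\ket{\psi_i}\ket0$ with error $\eps$. Dilate
it to a unitary whose environment starts in a fixed state $\ket A$. By Uhlmann's
theorem there are states $\ket{A_i}$ such that this unitary performs
\begin{equation}\label{del}
\ket{\psi_i}\ket{\psi_i}\ket A\longrightarrow\ket{\psi_i}\ket0\ket{A_i}
\end{equation}
with error $\eps$. We call such a unitary a deleter with error $\eps$. For
$\eps=0$ and a set with no orthogonal pair, the no-deleting principle
\cite{PB,J} says that the lost copy can be recovered from the environment.

\begin{theorem}\label{deleting}
(a) If the least overlap is at least $c>1/2$, then $\ket{\psi_i}$ can be
recovered from the environment of any deleter with error $\eps$, with error at
most $\eps+\sqrt{2C\eps/(2c-1)}$.

(b) Let $0<c<1/2$, $\delta<1/2-c$ and $\eps>0$. There are a set with least
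overlap at least $c$ and a deleter with error $\eps$, from whose environment
$\ket{\psi_i}$ cannot be recovered with error $\delta$.
\end{theorem}
\begin{proof}
(a) Running eq.\ (\ref{del}) backwards performs
$\ket{\psi_i}\ket{A_i}\rightarrow\ket{\psi_i}\ket{\psi_i}$ with error $\eps$. By
theorem \ref{main}, $\ket{A_i}\rightarrow\ket{\psi_i}$ is possible with error
$\sqrt{2K\eps}$. The actual state of the environment is within $\eps$ of
$\ket{A_i}$.

(b) Choose $r>0$ with $2\delta<r<1-2c$, and a small $\zeta>0$. Use the
construction of section \ref{examples} with ${\cal H}=\CC^2$, and take
$\Omega_+,\Omega_-$ from lemma \ref{tags} with $D=4N$. For $k=\pm$ define, in
${\cal H}'\oplus(\CC^2\otimes{\cal F})$,
\begin{align*}
\ket{\psi_{k,w}}&=\sqrt{1-r}\;T_w\ket k\ \oplus\ \sqrt r\,\ket k\ket{R_w},\\
\ket{A_{k,w}}&=\sqrt{1-r}\;T_w\ket k\ \oplus\ \sqrt r\,\ket+\ket{R_w}.
\end{align*}
Our set consists of the $\ket{\psi_{k,w}}$ with $w\in\Omega_k$. Its least
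overlap is at least $(1-r)/2-\zeta$, which exceeds $c$ for small $\zeta$.

The space of two copies has four orthogonal sectors, according to the summand
in which each copy lies. We define a unitary on each sector. By C-NOT we mean
the gate in the basis $\ket\pm$ that takes $\ket k\ket k$ to $\ket k\ket+$.
\begin{itemize}
\item If the second copy is in the first summand, do nothing.
\item If both copies are in the second summand, apply C-NOT to their two
qubits.
\item In the remaining sector the state is $(T_w\ket k)\ket k\ket{R_w}$. Apply
$S^{-1}$ to the first copy and the reservoir, then C-NOT (extended by the
identity when the first copy is orthogonal to $\cal H$), then $S$.
\end{itemize}
By eq.\ (\ref{shift}) this takes $\ket{\psi_{k,w}}\ket{\psi_{k,w}}$ to within
$2\zeta$ of $\ket{\psi_{k,w}}\ket{A_{k,w}}$. Swapping the second register with a
blank environment gives a deleter with error $2\zeta$.

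Given a recovery operation, let $F_k(w)$ be its fidelity for
$\ket{A_{k,w}}\rightarrow\ket{\psi_{k,w}}$. This is a polynomial of degree at
most $4N$. For any fixed $w$ the two targets are orthogonal, while the two
inputs have inner product $r$. Operations do not increase trace distance, so
\[ \half\big(F_+(w)+F_-(w)\big)\le\half\big(1+\sqrt{1-r^2}\big)\le1-r^2/4. \]
By lemma \ref{tags}, the error from $\ket{A_{k,w}}$ is at least $r/2$ for some
$k$ and $w\in\Omega_k$. From the actual state of the environment it is at least
$r/2-2\zeta$. For small $\zeta$ this exceeds $\delta$, and $2\zeta\le\eps$.
\end{proof}

\section{Further remarks}
Jozsa read the two exact theorems together as a permanence of quantum
information: a new copy must come from somewhere and a deleted copy must go
somewhere, with the first copy playing no part. Above overlap $1/2$ this
picture is stable in systems of any size. Below it, a large set can conceal
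what is in effect a classical bit, although no pair of its states is close to
orthogonal. The original holds the bit and another system holds the means of
reading it. Together they can copy or erase it almost perfectly.

The threshold does not move if the cloner is given a fixed number $n$ of
originals and must return $n+1$ copies, even though the least overlap of the
states $\ket{\psi_i}^{\otimes n}$ may be far below $1/2$. Indeed their constant
in theorem \ref{main} is at most $K^n$ by submultiplicativity, and in
theorem \ref{sharp} the extra originals can be left untouched.

The splitting procedure of lemma \ref{partition} applies to any matrix $M$
with $\gamma(M)\le1$ and $|M_{ij}|\ge c>1/2$, as it uses only that the row and
column vectors lie in the unit ball. With $\theta=(2c-1)/7$, eq.\ (\ref{z}) and
$h\le1-z$ give $z-h\ge3\theta$ on every final rectangle, so
$\gamma(1/M)\le13^{4/\theta^2}/\theta$. This is an effective matrix counterpart
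of the inversion theorem of \cite{O}.

We have not found the best constant $C$. Real states allow $C=1$, and we know
of no complex set that needs more. For deleting we have located the threshold,
but we have not settled the behaviour at exactly $c=1/2$ or the optimal rate
above it.

\begin{thebibliography}{99}
\bibitem{WZ} W. K. Wootters and W. H. Zurek, Nature {\bf 299}, 802 (1982).
\bibitem{J} R. Jozsa, A stronger no-cloning theorem, quant-ph/0204153.
\bibitem{ASKI} K. Azuma, J. Shimamura, M. Koashi and N. Imoto, Probabilistic
cloning with supplementary information, quant-ph/0505207.
\bibitem{AKKI} K. Azuma, M. Koashi, H. Katsura and N. Imoto, Quantum cloning
with nonlocal assistance: complement of Jozsa's stronger no-cloning theorem,
quant-ph/0604009.
\bibitem{MS} I. Marvian and R. W. Spekkens, The theory of manipulations of pure
state asymmetry, arXiv:1104.0018.
\bibitem{DHF} F. Ding, X. Hu and H. Fan, Amplifying asymmetry with correlated
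catalysts, arXiv:2007.06247.
\bibitem{LWW} L. van Luijk, R. F. Werner and H. Wilming, Covariant catalysis
requires correlations and good quantum reference frames degrade little,
arXiv:2301.09877.
\bibitem{R} A. E. Rastegin, Lower bound on the relative error of mixed-state
cloning and related operations, quant-ph/0208159; Global-fidelity limits of
state-dependent cloning of mixed states, quant-ph/0301132; Optimal cloning with
respect to the relative error, arXiv:0906.5494.
\bibitem{N} N. Nikolski, In search of the invisible spectrum, Ann.\ Inst.\
Fourier {\bf 49}, 1925 (1999).
\bibitem{OW} P. Ohrysko and M. Wasilewski, Inversion problem in measure and
Fourier--Stieltjes algebras, J. Funct.\ Anal.\ {\bf 278} (2020).
\bibitem{O} P. Ohrysko, Norm-controlled inversion in measure algebras,
arXiv:2609.27714.
\bibitem{PB} A. K. Pati and S. L. Braunstein, Nature {\bf 404}, 164 (2000).
\bibitem{T} M. Tomamichel, {\em Quantum Information Processing with Finite
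Resources}, chapter 3 (Springer, 2016).
\bibitem{LMRSS} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek and
M. Szegedy, Quantum query complexity of state conversion, arXiv:1011.3020.
\bibitem{LR} T. Lee and J. Roland, A strong direct product theorem for quantum
query complexity, arXiv:1104.4468.
\bibitem{Tv} H. Tverberg, A generalization of Radon's theorem, J. London Math.\
Soc.\ {\bf 41}, 123 (1966).
\bibitem{LTW} D. Leung, B. Toner and J. Watrous, Coherent state exchange in
multi-prover quantum interactive proof systems, arXiv:0804.4118.
\bibitem{A} J. {\AA}berg, Catalytic coherence, Phys.\ Rev.\ Lett.\ {\bf 113},
150402 (2014).
\bibitem{DH} W. van Dam and P. Hayden, Embezzling entangled quantum states,
quant-ph/0201041.
\end{thebibliography}
\end{document}
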